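# Half-integer stripe order in a frustrated clock model: Entropic origin, a proof for every even $q$, and a first-order boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the square-lattice $J_1$-$J_2$ clock model has found a stripe phase, called $\mathbb Z_q^-$, that orders midway between the allowed spin directions. We identify its microscopic origin and prove that it exists for every even $q\ge6$, once a ferromagnetic third-neighbor coupling $J_3$, exponentially small in $1/T$, is added. The phase consists of canted stripes. These are not ground states, but a dilute gas of domain walls gives them excess entropy. We prove that the phase gives way to order along the clock directions at a first-order transition, and we locate that transition in $J_2-J_1/2$ to within a factor $1.21$ as $T\to0$. At $J_3=0$ we prove that canted stripes are confined to a window of the same exponential scale, and the published transition temperatures are consistent with this scale. Long-range order at exactly $J_3=0$ is not proved.

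***Introduction.—*** Fluctuations often select one ground state out of many [1], and for the $J_1$-$J_2$ XY model this selection is a theorem [2]. Vishnu, Prakash, Narayanan and Chanda [3] found something more surprising in the $J_1$-$J_2$ $q$-state clock model. For $J_2$ slightly above $J_1/2$, heating turns the stripe order from the clock directions $2k\pi/q$ to the directions $(2k+1)\pi/q$, which no spin can take. The two orders are Landau-incompatible [4].

Their evidence is numerical and covers $q\le12$. Their field theory is postulated, with the sign of the $\cos q\vartheta$ term as an input. They leave open both a microscopic derivation and the question whether the phase survives at large $q$.

In this letter we derive the phase from the lattice Hamiltonian

$$H=-J_1\sum_{\langle ij\rangle}\cos(\theta_i-\theta_j)+J_2\sum_{\langle\langle ij\rangle\rangle}\cos(\theta_i-\theta_j)-J_3\sum_{\langle\langle\langle ij\rangle\rangle\rangle}\cos(\theta_i-\theta_j),\tag{1}$$

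where $\theta_i\in(2\pi/q)\mathbb Z$, $J_1>0$, $J_3\ge0$, and the last sum runs over sites two steps apart along an axis. The $J_3$ term is constant on all states of period two, so energetically it favors neither kind of stripe.

Several ingredients have precedents. Half-integer order built from two adjacent integer levels is the hallmark of the disordered flat phase of crystal surfaces [5]. Walls that pay only for their corners appear in the gonihedric Ising model [6], and continuum wall gases in Ref. [7]. Our general strategy follows Hadas and Peled [8], who treated sliding hard squares by combining chessboard estimates [9,10] with a quasi-one-dimensional lower bound on the partition function.

***The model near $J_2=J_1/2$.—*** Put $S_i=Re^{i\theta_i}$ with $R=1/[2\sin(\pi/q)]$, and let $\Omega$ be the set of spin values. Neighboring values are at squared distance $1$, and all other pairs at squared distance at least $3$. Since $q$ is even, $\Omega=-\Omega$. Define

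$$z=e^{-J_1\sin^2(\pi/q)/T},\qquad \lambda=\frac{(4J_2-2J_1)\sin^2(\pi/q)}{Tz^2},\qquad M=\frac{2J_3\sin^2(\pi/q)}{Tz^2}.\tag{2}$$

For a plaquette with spins $S_1,\dots,S_4$ in cyclic order, let

$$E=|S_1-S_2+S_3-S_4|^2,\qquad Y=\tfrac12|S_1+S_3|^2+\tfrac12|S_2+S_4|^2 .$$

Up to a constant, the Boltzmann weight is exactly

$$\prod_{\rm plaquettes}z^{E}e^{-\lambda z^2Y}\prod_{\langle\langle\langle ij\rangle\rangle\rangle}e^{-Mz^2|S_i-S_j|^2}.\tag{3}$$

We write $Z$ for its sum on an $L\times L$ torus and $p=\lim L^{-2}\ln Z$ for the pressure. Collinear stripes have weight one, so $Z\ge1$.

A plaquette with $E>0$ is a *corner*. Vertical and horizontal edges carry the variables

$$u=(-1)^y(S_{x,y}-S_{x,y+1}),\qquad v=(-1)^x(S_{x,y}-S_{x+1,y}).$$

Across a plaquette with $E=0$ both are conserved, and we call $(u,v)$ its *class*. The equation $S_1+S_3=S_2+S_4$ leaves three possibilities:

- The rows are constant: $v=0$ and $Y=4R^2-|u|^2$.
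- The columns are constant: $u=0$ and $Y=4R^2-|v|^2$.
- Both diagonals are antiparallel: $Y=0$ and $|u|^2+|v|^2=4R^2$.

Hence $Y\in\{0,1\}\cup[3,4R^2]$. The $2q$ classes with $Y=1$ are $(u_k,0)$ and $(0,u_k)$, where

$$u_k=2R\cos(\pi/q)\,e^{i\pi(2k+1)/q}.$$

We call them *canted*: adjacent rows or columns miss being antiparallel by one clock step. The ferromagnet is the class $(0,0)$, with $Y=4R^2$.

***The phase diagram.—*** Let $m$ be the spatial average of $(-1)^ye^{i\theta}$, which equals the average of $u/2R$. For vertical stripes, replace $y$ by $x$.

**Theorem.** *Fix an even $q\ge6$, a small $\eta>0$, and $\Lambda\ge5$. There is an $M_0$ such that, for each $M\ge M_0$ and all sufficiently small $T$, the following hold for $\lambda\le\Lambda$.*

*(a) If $6\tan^2(\pi/q)+\eta\le\lambda\le4-\eta$, there are $2q$ mutually singular Gibbs states, one for each canted class. In each, that class almost surely has density at least $1-\eta$. The state labeled by $u_k$ is invariant under $\theta\mapsto2\pi(2k+1)/q-\theta$, and*

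$$\arg\langle m\rangle=\frac{(2k+1)\pi}{q},\qquad \Big||\langle m\rangle|-\cos\frac\pi q\Big|\le2\eta .$$

*(b) If $\lambda\ge2+2\sqrt2+\eta$, there is a limit of torus states in which any two plaquettes share a class with $Y=0$, with probability at least $1-\eta$. Each sublattice thus has Néel order along a clock direction.*

*(c) The pressure is not differentiable at some $\lambda_c\in[4-\eta,\,2+2\sqrt2+\eta]$. There the mean of $Y$ jumps from within $\eta$ of $1$ to within $\eta$ of $0$.*

The window in (a) is never empty, because $6\tan^2(\pi/q)\le2$. The reflections about clock directions, one of which a $\mathbb Z_q^+$ state preserves, send $u_k$ to $u_{2j-1-k}\ne u_k$. All of them are therefore broken in (a). In the original couplings, the transition in (c) lies at

$$J_2-\frac{J_1}{2}=\frac{\lambda_cT}{4\sin^2(\pi/q)}\,e^{-2J_1\sin^2(\pi/q)/T}.\tag{4}$$

The required $J_3$ is a large constant multiple of this quantity.

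***Emergent $\mathbb Z_q$ spins.—*** Write $S_{x,y}=(-1)^yRe^{2\pi ih_{x,y}/q}$. In a canted stripe the heights $h$ of successive rows alternate between $k$ and $k+1$. This costs $\lambda z^2$ per site relative to a collinear stripe.

In return, any interval of alternating rows can exchange the two heights from one column to the next at the price of only two corners, whatever its length. The ends of such intervals create, move and remove horizontal walls, across which $h$ does not alternate. At wall density $\rho$, each end contributes an amplitude of order $z\sqrt\rho$, and about $1/\rho$ lengths are available. The gain in pressure therefore stays finite as $\rho\to0$, and we show that it is at least $4z^2$. The coupling $J_3$ costs only $O(M\rho z^2)$, so it does not remove this gain.

In a collinear stripe only single rows can flip cheaply, and there is no such enhancement. Canted stripes win once $\lambda<4$.

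Every canted plaquette gives each sublattice one spin of height $k$ and one of height $k+1$. This accounts for the pairs of equal peaks in the spin histograms of Ref. [3].

***The plane $J_3=0$.—*** Two bounds proved in the End Matter hold for every $M\ge0$, including the model of Ref. [3]. They are $p\ge(4-\lambda-o(1))z^2$ and $p\le Cz^2$, with $C$ depending only on $q$. Since $p$ is convex in $\lambda$ and nonnegative, the second gives $\langle Y\rangle\le C/\lambda$. Thus at $J_3=0$, too, a nonvanishing density of canted plaquettes requires $J_2-J_1/2=O(Tz^2)$.

The following comparison is an estimate and is not part of the theorem. At $J_3=0$, single-row flips give the collinear stripe a pressure of about $z^2/\lambda$. Equating this with $(4-\lambda)z^2$ gives $\lambda_c\approx3.7$. Inserting the $q=6$ transition points of Ref. [3] into Eq. (2) gives:

| $J_2/J_1$ | $T/J_1$ | $\lambda$ |
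|---|---|---|
| 0.525 | 0.1636 | 3.25 |
| 0.52 | 0.1543 | 3.31 |
| 0.51 | 0.13085 | 3.49 |

For $q=8$, their $\mathbb Z_q^+$ and $\mathbb Z_q^-$ sample points have $\lambda\approx5.7$ and $1.5$, on the expected sides of the transition.

***Conclusions.—*** We have proved that bilinear clock interactions produce $\mathbb Z_q^-$ order for arbitrarily large even $q$. We have also identified the entropy responsible for it and fixed the scale of its first-order boundary.

The result falls short of a proof for the pure $J_1$-$J_2$ model. The coupling $J_3$ is needed in one estimate, the first bound in Eq. (7), and we have not been able to remove it. We also do not determine the angle between the sublattices in part (b), or treat the continuous transition seen at higher temperatures.

### References

[1] C. L. Henley, Phys. Rev. Lett. **62**, 2056 (1989).

[2] M. Biskup, L. Chayes and S. A. Kivelson, Ann. Henri Poincaré **5**, 1181 (2004).

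[3] P. K. Vishnu, A. Prakash, R. Narayanan and T. Chanda, Phys. Rev. Lett. **135**, 256703 (2025); arXiv:2505.05194.

[4] A. Prakash and N. G. Jones, Phys. Rev. Lett. **134**, 097103 (2025).

[5] M. den Nijs and K. Rommelse, Phys. Rev. B **40**, 4709 (1989).

[6] G. K. Savvidy and F. J. Wegner, Nucl. Phys. B **413**, 605 (1994).

[7] T. Arak and D. Surgailis, Probab. Theory Relat. Fields **80**, 543 (1989).

[8] D. Hadas and R. Peled, arXiv:2206.01276.

[9] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[10] M. Biskup, *Reflection positivity and phase transitions in lattice spin models*, arXiv:math-ph/0610025.

[11] R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982).

## End Matter

Throughout, $L\to\infty$ is taken first, $o(1)$ refers to $z\to0$, and $C$ denotes constants depending only on $q$.

### Entropy of canted stripes

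**Lemma 1.** *For fixed $M\ge0$, $p\ge(4-\lambda-o(1))z^2$, uniformly for $\lambda\ge0$.*

*Proof.* Allow only the heights $0$ and $1$, and hold every $n$th row constant. This leaves strips of $n$ vertical edges. Mark an edge if its two heights agree, and let $\mathcal N$ count the marks in a column of a strip.

Between consecutive columns, allow at most one interval of rows per strip to flip, and require its interior edges to be unmarked. Such a flip toggles the marks on its two end edges and has weight $z^2$. Let $Q$ be the matrix of these flips.

Each plaquette has $Y\le1$. The $J_3$ bonds cost at most $2Mz^2$ per mark and $2Mz^2$ per flipped spin. We may therefore bound $Z$ below using independent strips with the symmetric transfer matrix

$$e^{-\lambda nz^2}\big[1+z^2(Q-2M\mathcal N)+O(z^4)\big].$$

Take the product state $\bigotimes(\sqrt{1-\rho}\,|0\rangle+\sqrt\rho\,|1\rangle)$ of the marks. In it $\langle\mathcal N\rangle=\rho n$, and

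$$\frac{\langle Q\rangle}{n}=\frac1n\sum_{i<j}4\rho(1-\rho)^{j-i}\;\longrightarrow\;4(1-\rho)\qquad(n\to\infty).$$

The parity of $\mathcal N$ is conserved, and one parity sector does at least as well as this state. Choose the frozen rows accordingly. Now let $z\to0$, then $n\to\infty$, then $\rho\to0$. ∎

### An upper bound on the corner gas

For consecutive columns $s,s'$, put $D_y=s'_y-s_y$, so that $E=|D_{y+1}-D_y|^2$. Let $\pm\Delta_k$ be the unit vectors perpendicular to $u_k$. Choose $\gamma\in(0,\frac12]$ so that every nonzero $E$ is at least $2\gamma$, and every $E>1$ is at least $1+2\gamma$.

**Lemma 2.** *Give each corner the weight $z$ if $E=1$, and $z^{E-\gamma}$ otherwise. Give each horizontal edge with $D\neq0$ the weight $e^{-Az^2}$. For every $\delta>0$ there are $A$ and $K$ such that, for small $z$:*

*(i) The pressure of this model is at most $(4+4\sqrt2+\delta)z^2$.*

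*(ii) It is at most $(2+2\sqrt2+\delta)z^2$ if, for one fixed $k$, every corner not joining $D=0$ to $D=\pm\Delta_k$ receives an extra factor $1/K$.*

*Proof.* Drop one row of plaquettes, so that the columns are open. The transfer matrix $\mathcal T$ is symmetric and nonnegative. By the Schur test,

$$\|\mathcal T\|\le\max_s\sum_{s'}\mathcal T(s,s')\,t(s,s')$$

for any positive $t$ with $t(s,s')t(s',s)=1$. We construct $t$ by scanning the two columns upward.

*Geometry.* Let $P(D)=\{\sigma\in\Omega:\sigma+D\in\Omega\}$. For $D\ne0$ this set has at most two points, and $P(-D)=-P(D)$. If the points are $\sigma\ne\sigma'$, then $D=-(\sigma+\sigma')$.

Say that $D$ has *jump* $j\le q/2$ if it joins clock values $j$ steps apart. Nonzero chords with jumps $j<j'$ of opposite parity make an angle of at least $\pi/q$. Their distance is smallest for $j'=j+1$ at that angle, where an inscribed triangle shows that it equals $1$. Also, chords with jump at least $3$ have length at least $2$. Hence a corner with $E<1$ preserves the parity of the jump and cannot leave jump $0$ or jump $1$.

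*Types of corner.* A corner between rows $y$ and $y+1$ is *free in $s$* if $s_{y+1}\in P(D_y)$, and *free in $s'$* if $s'_{y+1}\in P(-D_y)$. If it is not free in $s$, it sits where $s$ first leaves $P(D_y)$, so its position is forced. If it is free in either column, $E$ is a squared distance in $\Omega$, so $E=1$ or $E\ge3$.

A corner free in both columns has either $D_y=0$, or $P(D_y)=\{\sigma,\sigma'\}$ with $D_{y+1}=-2\sigma$ and $E=|\sigma-\sigma'|^2$. Call it an *opener* if $E=1$. An opener changes the jump from $0$ to $1$, or from $q/2-1$ to $q/2$.

The next corner with $E\ge1$ is its *closer*. By the geometric facts above, and since $q\ge6$, a closer is never an opener. The opener, the closer and the corners between them form a *window*.

Let the opener lie between rows $y_0$ and $y_0+1$, and put $D^*=D_{y_0+1}$. Call it *loose in $s$* if $s_{y_0}\in P(D^*)$, and *loose in $s'$* if $s'_{y_0}\in P(-D^*)$. It cannot be both. Otherwise, read downward, it would be a doubly free corner with $E=1$, whereas $P(D^*)$ does not consist of two neighboring values.

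Finally, let $b$ be the length of the longest interval of rows that ends at the first corner after the opener, lies above the corner preceding the opener, and has $s\in P(D^*)$ throughout. Define $b'$ in the same way from $s'$ and $P(-D^*)$.

*The weights.* Let $t$ be the product of the following factors:

- $\sqrt2/b$ for a window whose opener is loose in $s$ and whose closer is free in $s$ only;
- $z$ for a window whose opener is loose in $s$ and whose closer is free in both columns;
- $4qKz$ for a corner outside all windows that is free in $s$ only;
- the reciprocals of these when $s$ and $s'$ exchange roles.

*The row sum.* Fix $s$. Let $U(y,D)$ be the total weight, including $t$, of the rows from $y$ upward, given that a segment of constant difference $D$ starts at $y$ outside a window. We show by downward induction that

$$U(y,D)\le B\,\varphi(D)\,e^{\kappa(L-y)},\qquad\varphi(0)=1,\qquad\varphi(D)=1/K\ \ (D\ne0),\tag{5}$$

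where $\kappa=(4+4\sqrt2+\delta)z^2$ and $B=O(L)$.

We sum over the next corner or window, and charge it to a row at or below its last corner. Continuations with no further corner, or with an unclosed window, have total weight $O(L)$.

First let $D=0$. Corners with $E\ge3$ contribute $O(z^{5/2})$ per row. For windows, note that corners with $E<1$ have forced positions whether read upward or downward. The main terms have no such corners and a closer that returns to $D=0$. They are counted as follows.

| Opener | Closer | Row charged | Weight per row and per choice of $D^*$ |
|---|---|---|---|
| not loose in $s$ | free in $s$ only | that of the closer | $z^2$ |
| loose in $s$ | free in $s$ only | that of the closer | $\sqrt2\,z^2$ |
| not loose in $s'$, or closer not free in $s'$ | not free in $s$ | that of the opener | $z^2$ |
| loose in $s'$ | free in $s'$ only | each of the $b'$ rows | $\sqrt2\,z^2$ |

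In lines 1 and 3, the charged row and $D^*$ determine the window. In line 2 the opener has at most $b$ positions, each with $t=\sqrt2/b$.

In line 4 we spread $t=b'/\sqrt2$ over the $b'$ rows. The rows above $y_0$ form a maximal interval on which $s\in P(D^*)$. The others lie in a maximal interval, ending at $y_0$, on which $s+D\in P(-D^*)$. In either role, a row and $D^*$ determine the window. Each row is thus charged twice, giving $2\cdot z^2/\sqrt2$.

A spin value admits two unit differences, so the table totals $(4+4\sqrt2)z^2$ per row. The remaining windows are small:

- Each intermediate corner gives a further factor $O(z^\gamma)$, as does a closer with $E>1$.
- A closer leading to $D\ne0$ gives a factor $C/K$, by Eq. (5).
- A doubly free closer has $E\ge3$. If the opener is not loose in $s$, the window has weight $O(z^{5/2})$ per closer position, even when $t=1/z$. If it is loose in $s$, the weight is $O(z^{9/2})$ per pair of positions. The damping $e^{-Az^2}$ bounds the sum over the closer's position by $O(z^{-2})$.

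The total charge per row is therefore at most $(4+4\sqrt2+C/K+o(1))z^2$. This is less than $\kappa$ for large $K$. Summing the geometric series proves Eq. (5) for $D=0$, with the slack absorbing the $O(L)$ term.

Now let $D\ne0$. A next corner that is not free in $s$ has a forced position. Its total weight is at most $q/(4qK)+o(1)$. All other corners and windows are counted as above, and charge at most $CKz^2$ per row. The rows between $y$ and the charged row are damped, so these terms sum to at most $CK/A$. Choosing $A\gg K^2$ makes the total less than $1/(2K)$, which proves Eq. (5).

Part (i) follows from $\operatorname{Tr}\mathcal T^L\le q^L\|\mathcal T\|^L$. In part (ii), only $D^*=\pm\Delta_k$ escapes the factor $1/K$. A spin value admits at most one of these two differences, so the table total is halved. ∎

Removing the damping costs at most $Az^2$ in pressure. Replacing $z$ by $gz$, for any fixed $g\ge1$, then gives for small $z$

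$$\sum_{\{S\}}\ \prod_{\rm corners}g\,z^{E}\prod_{\text{corners with }E\neq1}z^{-\gamma/2}\le e^{Cg^2z^2L^2}.\tag{6}$$

In particular, $p\le Cz^2$.

### Rigidity of the edge variables

The measure (3) is reflection positive across lines of sites, because the only bonds crossing such a line are ferromagnetic $J_3$ bonds between mirror sites. We use the chessboard estimate [9,10] in the following form.

Tile the torus by congruent closed rectangles, with an even number in each direction. For an event $\mathcal A$ on one tile, let $\|\mathcal A\|$ be the probability that its reflected copies occur on all tiles, raised to the power $1/(\text{number of tiles})$. The probability of events on distinct tiles is at most the product of their norms, and the norm is subadditive. The same product bound holds for expectations of nonnegative functions.

Fix $\tau\ge1$ and an even integer $N$. Put $\varepsilon=\tau/N$, $r=\lceil\varepsilon/z^2\rceil$ and $\ell=Nr$, and let $L$ be a multiple of $8\ell$. A *block* is a rectangle $2\ell$ plaquettes wide and $4$ high. One of its columns is *periodic* if $S_{y+2}=S_y$ throughout, or equivalently if its four edges carry the same $u$. A block is *good* if:

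- (G1) it has fewer than $r$ nonperiodic columns;
- (G2) each of its $2r\times4$ subrectangles, placed at multiples of $r$, contains at most two corners;
- (G3) all its corners have $E=1$.

The three failures satisfy

$$\|\neg{\rm G1}\|\le e^{C\tau-M\varepsilon/2},\qquad\|\neg{\rm G2}\|\le C\tau\sqrt\varepsilon,\qquad\|\neg{\rm G3}\|\le z^{\gamma/2}e^{C\tau}.\tag{7}$$

For the first bound, each nonperiodic column contains a $J_3$ bond of weight at most $e^{-Mz^2}$, shared by at most two blocks. The rest of the weight is bounded by Eq. (6), and $Z\ge1$.

For the second, use tiles of size $2r\times4$ and take $g=\varepsilon^{-1/2}$ in Eq. (6). Three corners in a tile then have norm at most $g^{-3}e^{Cg^2\varepsilon}\le C\varepsilon^{3/2}$. There are fewer than $2N$ positions for the tile in a block. The third bound follows directly from Eq. (6).

Thus, for any $\tau$, bad blocks have arbitrarily small norm if we take $N$ large, then $M$ large, then $z$ small. Equation (6) also shows that the number $n_c$ of corners in a block satisfies

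$$\langle e^{n_c}\rangle\le e^{C\tau},\qquad\text{and hence}\qquad\langle n_c^2\rangle\le C\tau^2.\tag{8}$$

**Lemma 3.** *All periodic columns of a good block carry the same value of $u$, called its label. Suppose the label is nonzero and there is a corner in the central $\ell\times2$ part of the block. Then the label is some $u_k$, and the corner joins $D=0$ to $D=\pm\Delta_k$.*

*Proof.* Successive periodic columns are at most $r$ steps apart, so at most two corners lie between them. One of the four rows of plaquettes then has no corner there, and $u$ is conserved along it. This proves the first claim.

A corner changes $u$ in its row, so a second corner in that row must restore it. These are then the only two corners between the successive periodic columns. Each of them is alone in its step and borders a periodic column. If the label is nonzero, this column takes two values $\sigma\ne\sigma'$.

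For a central corner, $D$ is constant on at least two rows below it and on at least two rows above it. A nonzero $D$ compatible with both $\sigma$ and $\sigma'$ must be $-(\sigma+\sigma')$ if the periodic column is on the left, and $\sigma+\sigma'$ if it is on the right. So the corner joins $0$ to $\pm(\sigma+\sigma')$. By (G3), $|\sigma+\sigma'|=1$, which is the second claim. ∎

Now place overlapping blocks at the points $(i\ell,2j)$. Two adjacent good blocks have a column that is periodic in both, so their labels agree. The blocks form four tilings. Any $n$ given blocks are therefore all bad with probability at most $\|{\rm bad}\|^{n/4}$.

The standard Peierls argument now applies. Two blocks not joined by a path of good blocks are separated by a $*$-connected set of bad blocks, which surrounds one of them or winds around the torus. The total probability of such sets tends to zero with $\|{\rm bad}\|$, uniformly in the distance between the two blocks.

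By translation invariance, a given column is nonperiodic with probability at most $\|{\rm bad}\|+1/(2N)$. By Eq. (8), a given plaquette is a corner with probability $O(z^2)$. The same reasoning applies to $v$ after a $90^\circ$ rotation. Hence, for any $\zeta>0$ and uniformly in $\lambda\ge0$, we can arrange that

$$\mathbb P(\text{two given plaquettes have }E=0\text{ and the same class})\ge1-\zeta.\tag{9}$$

### Proof of the theorem

Fix $\delta$, $A$ and $K$ from Lemma 2, depending only on $q$ and $\eta$. The tolerance $\zeta'$ below is chosen small after these constants, and $\zeta$ much smaller still.

By Eq. (9) and Markov's inequality, with probability close to one a fraction $1-\zeta'$ of all plaquettes share the class of the plaquette at the origin. If this class has $Y>0$, we may assume by lattice symmetry that $v=0$. Then at most $\zeta'L^2$ horizontal edges have $D\ne0$. By Lemma 2(i), the total weight of such configurations is at most

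$$\exp\big\{[\,10+A\zeta'-(1-\zeta')\lambda Y\,]\,z^2L^2\big\}.\tag{10}$$

*Part (a).* On tiles of size $\ell\times1$, the event of having no corner has norm at most $e^{-p\ell}$. Indeed, there are at most $q^{2L}$ configurations without corners, each of weight at most one. By Lemma 1 this norm is at most $e^{-\eta\tau/2}$, which is small for large $\tau$.

Lemma 3 then shows that, with probability close to one, $u$ is either $0$ or some $u_k$. The same holds for $v$. They cannot both be nonzero, because $2|u_k|^2=2(4R^2-1)\ne4R^2$.

It remains to exclude the ferromagnet. Its weight (10) is exponentially smaller than $Z$ when $10-4R^2\lambda<4-\lambda$. Since $4R^2-1=\cot^2(\pi/q)$, this is the condition $\lambda>6\tan^2(\pi/q)$. So the common class in Eq. (9) is canted with probability close to one.

Let $\mu$ be a limit of the torus measures, and let $f_c$ be the spatial density of class $c$, which exists by the ergodic theorem. Averaging over pairs of plaquettes shows that $\sum_{c\ \rm canted}\mu(f_c^2)$ is close to one. Since $\sum_cf_c^2\le\max_cf_c$, some canted class has $\mu(f_c\ge1-\eta)>0$. By symmetry, all $2q$ of them do.

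These are disjoint tail events, so conditioning $\mu$ on them gives $2q$ mutually singular Gibbs states. Both $\mu$ and the event for $u_k$ are invariant under reflection about $u_k$. Moreover, $|m-u_k/2R|\le2\eta$ on that event. This gives the stated phase and modulus of $\langle m\rangle$.

*Part (b).* Classes with $Y\ge3$ are excluded by Eq. (10) and $Z\ge1$. Suppose the class at the origin is $(u_k,0)$. Call a corner *exceptional* if it does not join $0$ to $\pm\Delta_k$.

The central parts of the blocks tile the torus. By Lemma 3, exceptional corners occur only in the central parts of blocks that are bad or have another label. By Eq. (8) and the Cauchy–Schwarz inequality, their expected number is at most $Cz^2L^2$ times the square root of the probability of such a block. So, outside an event of small probability, there are at most $\zeta'z^2L^2$ of them.

Lemma 2(ii) bounds the weight of the remaining configurations by

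$$\exp\big\{[\,2+2\sqrt2+\delta+\zeta'(A+\ln K)-(1-\zeta')\lambda\,]\,z^2L^2\big\},$$

which tends to zero as $L\to\infty$. The class $(0,u_k)$ is treated in the same way. Only classes with $Y=0$ remain.

*Part (c).* We use the forbidden-gap idea of Ref. [11]. The pressure is convex in $\lambda$. Wherever it is differentiable, the spatial average of $Y$ converges in probability to $\bar Y=-z^{-2}\partial_\lambda p$.

By Eq. (9), $\bar Y$ lies within $\eta$ of the set $\{0,1\}\cup[3,4R^2]$. Apply parts (a) and (b) with a smaller tolerance. They show that $\bar Y$ is close to $1$ near $\lambda=4-\eta$, and close to $0$ near $\lambda=2+2\sqrt2+\eta$. Since $\bar Y$ is nonincreasing, it must jump across the gap in between. ∎
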